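# Long-lived vortex superpositions of arbitrary dimension in an interacting matter wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortex-state superpositions in ultracold atoms have been demonstrated with up to three components and followed for 25 ms in free expansion. In a trap, interactions scramble a general superposition. Here we prove, within Gross–Pitaevskii theory on a ring, that a superposition of any number of vortex states is protected when it is written into a small fraction $p$ of the atoms and the rest are kept as a bath. An explicit fidelity bound holds for all states, times and interaction strengths. For equal scattering lengths and a fixed number of stored atoms, the guaranteed lifetime grows linearly with the total atom number. For $^{87}$Rb parameters, the bound keeps the fidelity above 0.9 for 7 s in three dimensions and 2.5 s in five. We also obtain the exact limiting law of the residual dephasing, which acts on the time scale $1/p$. A state-independent echo cancels this dephasing in every dimension. The results are analytical, and no experiment or simulation is reported.

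---

A quantum system with $d$ levels holds $\log_2 d$ qubits, and the winding number of a vortex supplies as many levels as can be addressed. This makes vortex superpositions in a Bose–Einstein condensate (BEC) attractive for information storage and rotation sensing [1–3]. Both uses require an *arbitrary* superposition to survive. The main obstacle is the superposition's own interference pattern, which interactions turn into a state-dependent potential.

Raman transfer of optical vortex superpositions was proposed in Ref. [1], and early atomic superpositions were reported in Refs. [4,5]. Kong *et al.* [6] controlled the amplitudes and phases of two- and three-vortex states. They followed a balanced two-vortex state for 25 ms in free expansion. For ring traps, Testa and Cassettari [7] recently found numerically that balanced $\pm L$ states can last for seconds when the mean-field energy is below $\hbar\times30\ \mathrm{s}^{-1}$. Unbalanced states acquire an interaction-induced phase [3]. None of these works gives a lifetime that holds for all states of a given dimension, or at strong interactions.

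A second spin component can help. Dutton and Ruostekoski [8] predicted storage of optical vortices in a two-component BEC for more than 100 ms. Marti *et al.* [9] observed that minority atoms propagate as nearly free magnons, with a small population-dependent frequency shift. The reduced interaction of a minority component [10] and the Landau–Lifshitz description of spin waves [11,12] are also well known. The idea of screening is taken from these works.

Here we turn screening into a guarantee for the full nonlinear dynamics. We bound the infidelity of every $d$-vortex superposition, find the exact law by which it eventually dephases, and construct an echo that removes the dephasing. The proofs are given in the Supplemental materials.

We consider $N$ atoms of mass $m$ on a thin ring of radius $R$. The spin states are those of Ref. [6], $|{\downarrow}\rangle=|F=1,m_F=-1\rangle$ and $|{\uparrow}\rangle=|F=1,m_F=0\rangle$ of $^{87}$Rb. A quadratic Zeeman shift suppresses spin-changing collisions. With time in units of $\tau=mR^2/\hbar$, the Gross–Pitaevskii equations are

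$$
\begin{aligned}
i\partial_t\psi_\downarrow&=\left(-\tfrac12\partial_\varphi^2+gn\right)\psi_\downarrow,\\
i\partial_t\psi_\uparrow&=\left(-\tfrac12\partial_\varphi^2+gn+\kappa|\psi_\uparrow|^2\right)\psi_\uparrow .
\end{aligned}\tag{1}
$$

The total density is $n=|\psi_\downarrow|^2+|\psi_\uparrow|^2$. Its ring average is normalized to $\langle n\rangle=1$, so $g>0$ is the mean-field energy in units of $\hbar/\tau$. For these two states the $\downarrow\downarrow$ and $\uparrow\downarrow$ scattering lengths coincide. The $\uparrow\uparrow$ length is slightly larger, giving $\kappa/g\approx4.7\times10^{-3}$ [13].

Choose any set $\mathcal L$ of $d\ge2$ winding numbers, of either sign, and put $\ell=\max_{L\in\mathcal L}|L|$. The ideal, interaction-free evolution of a superposition is

$$
f(\varphi,t)=\sum_{L\in\mathcal L}c_L\,e^{iL\varphi-iL^2t/2},\qquad \sum_L|c_L|^2=1 .\tag{2}
$$

The phases $L^2t/2$ do not depend on the state and disappear whenever $t$ is a multiple of $4\pi$.

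The state is written as in Ref. [6], by a short resonant Raman pulse whose Rabi frequency is proportional to $f(\varphi,0)$. Starting from the uniform $\downarrow$ condensate, and without truncating the Hilbert space, the pulse gives

$$
\psi_\downarrow=\cos(s|f|),\qquad \psi_\uparrow=\frac{f}{|f|}\sin(s|f|).\tag{3}
$$

Here $s$ sets the pulse area, and we take $s^2d\le1$. The transferred fraction is $p=\langle|\psi_\uparrow|^2\rangle\approx s^2$. We measure storage by the fidelity

$$
F(t)=|\langle f^*\psi_\uparrow\rangle|^2/p .
$$

A uniform magnetic field, even a fluctuating one, does not affect $F$.

If the $\downarrow$ atoms were removed, $1-F$ would start to grow as $(g+\kappa)^2p^2t^2\,(\langle|f|^6\rangle-\langle|f|^4\rangle^2)$. When they are kept, they fill the dark fringes and the total density stays flat. Our first result shows that this protection persists.

**Theorem 1.** *Let $g>0$ and $\kappa\ge0$. For every superposition (2) and every $t\ge0$,*

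$$
\left(1-\tfrac13s^2d\right)\big(1-F(t)\big)\le\left(\varepsilon+\Gamma t+\sqrt{\Gamma' t}\right)^2,\tag{4}
$$

*where*

$$
\begin{aligned}
\varepsilon&=\tfrac13s^2d+s\Lambda\left(\pi/\sqrt3+\rho\ell\sqrt{d/g}\right),\\
\Gamma&=\rho\sqrt d\,s^2\left[\beta(\kappa+\ell\Lambda)+\ell^2\right],\\
\Gamma'&=\rho\ell\sqrt d\,\Lambda^2\left[(1+2s\sqrt d)\frac{s}{\sqrt g}+\ell(\beta+\rho\sqrt d)\frac{s^2}{g}\right],
\end{aligned}\tag{5}
$$

*with $\Lambda^2=\ell^2+\kappa s^2d$, $\beta^2=1+2\pi\Lambda$ and $\rho=1+s\Lambda(\pi^2/4g)^{1/4}$.*

The constants grow only polynomially with $d$ and $\ell$, and each *decreases* as $g$ increases. Fix $\mathcal L$ and a target fidelity. For $g\ge1$, small $p$ and bounded $\kappa p$, the lifetime obeys

$$
T\gtrsim\frac{\tau}{(1+\kappa)p+\sqrt{p/g}} .\tag{6}
$$

Now keep the ring and the number $pN$ of stored atoms fixed, and enlarge the bath. Then $p\propto1/N$ and $g\propto N$. For equal scattering lengths ($\kappa=0$), the guaranteed lifetime therefore grows in proportion to $N$, without limit.

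As an example, take $R=50\ \mu$m and a mean-field energy of about $h\times62$ Hz. Then $\tau=3.42$ s, $g=1340$ and $\kappa=6.25$. Equation (4) gives the following guarantees.

- With $s^2=0.002$, every superposition of $L=0,\pm1$ has $F>0.9$ for 7 s.
- With $s^2=0.001$, every superposition of $L=0,\pm1,\pm2$ has $F>0.9$ for 2.5 s.

The second set contains all the winding numbers shown in Ref. [6]. For the $1.2\times10^5$ atoms used there, about 240 and 120 atoms are stored. These model lifetimes are 280 and 100 times the measured lower bound of 25 ms, and they apply to the worst state.

Next we determine how the state finally decays. The regime of interest is $pg\gg1$, where the mean field of the stored atoms alone would dominate their kinetic energy.

**Theorem 2.** *Fix $\mathcal L$ and $\kappa\ge0$, and let $s\to0$ with $s^2g\to\infty$. Put $\theta=s^2t$. Up to a global phase, $\psi_\uparrow/s$ approaches in mean square*

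$$
\sum_{L\in\mathcal L}c_L\,e^{-i\nu_L\theta}\,e^{iL\varphi-iL^2t/2},\qquad
\nu_L=\sum_{L'\ne L}(\kappa-LL')\,|c_{L'}|^2 .\tag{7}
$$

*The convergence is uniform in the state and on every bounded interval of $\theta$. In particular, $F\to\big|\sum_L|c_L|^2e^{-i\nu_L\theta}\big|^2$.*

Thus the winding numbers and relative amplitudes survive, and only the relative phases drift. The large coupling $g$ has been replaced by $\kappa-LL'$. The product $LL'$ has the form of Dyson's magnon–magnon interaction [14].

For the two-vortex state $|L_1\rangle+\alpha e^{i\phi}|L_2\rangle$, Eq. (7) gives

$$
\Delta\phi=(\kappa-L_1L_2)\,\frac{\alpha^2-1}{\alpha^2+1}\,\theta,\qquad
F\to1-v^2\sin^2\frac{\Delta\phi}{2},\tag{8}
$$

where $v=2\alpha/(1+\alpha^2)$ is the fringe visibility. A balanced state, $\alpha=1$, does not reveal this drift. When $d\ge3$, some pair always has $LL'\ne\kappa$. The scaling $T\propto1/p$ is then sharp for undriven storage.

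The dependence of the coupling on winding number allows us to pass this limit. Apply to the $\uparrow$ atoms a weak azimuthal lattice rotating at angular velocity $\Omega$, with $2\Omega$ an integer. Its harmonic $2|L-\Omega|$ drives the Bragg reflection $L\leftrightarrow2\Omega-L$, so each component can be reflected separately. We reflect the components according to different rows of a Hadamard matrix, a pattern borrowed from NMR decoupling [15]. Every product $LL'$ then averages to $\Omega^2$.

**Theorem 3.** *Let $2\Omega$ be an integer with $L+L'\ne2\Omega$ for all distinct $L,L'\in\mathcal L$, and let $\kappa=\Omega^2$. For every $\Theta>0$ and $\eta>0$ there is a state-independent sequence of at most $2d$ lattice pulses such that, as $s\to0$ with $s^2g\to\infty$,*

$$
\limsup\ \max_{\{c_L\}}\left[1-F(\Theta/s^2)\right]\le\eta .\tag{9}
$$

Any integer or half-integer $\Omega$ outside the range of $\mathcal L$ meets the first condition. The second is met by adjusting the atom number. In the five-dimensional example above, $\Omega=-5/2$ satisfies both.

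Since $\Theta$ is arbitrary, the storage time can exceed $\tau/p$ by any prescribed factor. This holds in every dimension, and also for unequal scattering lengths. Theorems 2 and 3 are limit statements without a convergence rate, and the lifetimes in seconds quoted above rest on Theorem 1 alone.

In conclusion, a bath of untransferred atoms protects vortex superpositions of any dimension against arbitrarily strong spin-independent repulsion. The remaining dephasing is known exactly in the strong-coupling limit and can be echoed away. The cost is a small transfer fraction, whereas Refs. [6,7] transfer a large part of the gas. Our statements concern the one-dimensional, zero-temperature mean-field model (1). Transverse motion, trap roughness, field gradients, dipolar forces, fluctuations and atom loss are not included and will set further limits in an experiment.

---

# Supplemental materials

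## I. Consequences of the conservation laws

We write $x=\varphi$, $a=\psi_\downarrow$, $b=\psi_\uparrow$ and $\psi=(a,b)^T$. A prime denotes $\partial_x$. Averages and norms are $\langle h\rangle=(2\pi)^{-1}\int_0^{2\pi}h\,dx$ and $\|h\|^2=\langle|h|^2\rangle$, and $\|h\|_\infty$ is the maximum of $|h|$.

The data (3) are smooth, so the defocusing system (1) has a smooth solution for all times. It obeys $n_t=-j'$ with $j=\mathrm{Im}\,\psi^\dagger\psi'$. It conserves $p$, the momentum $P=\langle j\rangle$, and

$$
E=\|\psi'\|^2+g\|n-1\|^2+\kappa\langle|b|^4\rangle .\tag{S1}
$$

From Eq. (2), $\|f\|=1$, $\|f'\|\le\ell$, and the $r$th derivative of $f$ is bounded by $\ell^r\sqrt d$.

At $t=0$ write $f=|f|e^{i\vartheta}$. Then $n=1$ and

$$
|\psi'|^2=s^2(|f|')^2+\sin^2(s|f|)\,\vartheta'^2\le s^2|f'|^2,\qquad
|j|=\sin^2(s|f|)\,|\vartheta'|\le s^2|f||f'| .
$$

We also have $\langle|f|^4\rangle\le d$ and $z^2-z^4/3\le\sin^2z\le z^2$. Hence

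$$
E\le s^2\Lambda^2,\qquad |P|\le s^2\ell,\qquad s^2\left(1-\tfrac13s^2d\right)\le p\le s^2 .\tag{S2}
$$

It follows that, at all times,

$$
\|\psi'\|\le s\Lambda,\qquad \|n-1\|\le\frac{s\Lambda}{\sqrt g},\qquad
\|n-1\|\,\|\psi'\|\le\frac{s^2\Lambda^2}{2\sqrt g}.\tag{S3}
$$

We need three pointwise bounds:

$$
\|b\|_\infty\le s\beta,\qquad \|\sqrt n\|_\infty\le\rho,\qquad
\|a-\langle a\rangle\|_\infty\le\frac{\pi}{\sqrt3}\|a'\| .\tag{S4}
$$

For the first, start at a point where $|b|^2=p$ and integrate $(|b|^2)'$ along both arcs to the maximum. This gives $\|b\|_\infty^2\le p+2\pi\|b\|\|b'\|\le s^2\beta^2$.

For the second, let $H(r)=(r-1)^2(r+2)/3$. Then $dH/dr=r^2-1$, and $H(r)\ge(r-1)^2$ for $r\ge1$. Start at a point where $n=1$ and use $|(\sqrt n)'|\le|\psi'|$. The same two-arc argument gives $H(\|\sqrt n\|_\infty)\le\pi\|n-1\|\|\psi'\|$, and Eq. (S3) yields the claim.

The third bound is the Cauchy–Schwarz inequality for the Fourier series of $a$, with $\sum_{k\ne0}k^{-2}=\pi^2/3$.

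Finally, we introduce the mass coordinate of gas dynamics, with its uniform drift removed:

$$
y=x+X(x,t),\qquad X'=n-1,\qquad \langle X\rangle=0 .\tag{S5}
$$

It satisfies $y'=n$, $y_t=P-j$ and $y(x+2\pi,t)=y(x,t)+2\pi$. Initially $y=x$, and the Poincaré inequality gives $\|X\|\le\|n-1\|$ at all times.

## II. Proof of the fidelity bound

### A. Equation for the error

In this subsection and the next, $f$, $f_y$ and $f_{yy}$ are evaluated at $(y(x,t),t)$. We compare $b$ with the ideal pattern carried by the bath:

$$
\chi=b-sfa .
$$

The large potential $gn$ acts equally on $a$ and $b$, so it produces no source term for $\chi$. Using $if_t=-f_{yy}/2$ and Eq. (S5), we find

$$
i\chi_t=\left(-\tfrac12\partial_x^2+gn+\kappa|b|^2\right)\chi+s\mathcal R,
$$

$$
\mathcal R=\kappa|b|^2fa-iPf_ya-\tfrac12(n^2-1)f_{yy}a-f_y\left[\left(\tfrac12n'-ij\right)a+na'\right].
$$

Since $\psi^\dagger\psi'=n'/2+ij$, the square bracket equals

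$$
n'a+na'-(\psi^\dagger\psi')a=n'a-b^*Z,\qquad Z=ab'-ba' .
$$

Therefore $\mathcal R=\mathcal R_1-\mathcal R_2$, with

$$
\mathcal R_1=\kappa|b|^2fa+f_yb^*Z-iPf_ya,\qquad
\mathcal R_2=\left[\tfrac12(n^2-1)f_{yy}+n'f_y\right]a .\tag{S6}
$$

The operator acting on $\chi$ is Hermitian, so

$$
\frac{d}{dt}\|\chi\|^2=2s\,\mathrm{Im}\langle\chi^*(\mathcal R_1-\mathcal R_2)\rangle .\tag{S7}
$$

### B. Estimate of the sources

We use $|Z|\le\sqrt n\,|\psi'|$, $\big\||b|^2\big\|\le\|b\|_\infty\|b\|$, and Eqs. (S2)–(S4). The three terms of $\mathcal R_1$ give

$$
\|\mathcal R_1\|\le\rho\sqrt d\,s^2\left(\kappa\beta+\ell\beta\Lambda+\ell^2\right)=\Gamma .\tag{S8}
$$

For $\mathcal R_2$, put $G=\chi^*a=b^*a-sf^*|a|^2$. Write $n'=(n-1)'$ and integrate by parts, using $(f_y)'=nf_{yy}$:

$$
\langle\chi^*\mathcal R_2\rangle=-\langle(n-1)f_yG'\rangle-\tfrac12\langle(n-1)^2f_{yy}G\rangle .\tag{S9}
$$

Here

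$$
G'=(b^*a)'-sf^*(|a|^2)'-snf_y^*|a|^2 .
$$

The last term contributes a real number to Eq. (S9) and drops out of Eq. (S7). The other two together have modulus at most $\rho(1+2s\sqrt d)|\psi'|$. In addition, $|G|\le\rho s(\beta+\rho\sqrt d)$. With Eq. (S3),

$$
|\mathrm{Im}\langle\chi^*\mathcal R_2\rangle|
\le\rho\ell\sqrt d\,(1+2s\sqrt d)\frac{s^2\Lambda^2}{2\sqrt g}
+\rho\ell^2\sqrt d\,(\beta+\rho\sqrt d)\frac{s^3\Lambda^2}{2g}
=\frac{s\Gamma'}{2}.\tag{S10}
$$

Let $e=\|\chi\|/s$. Equations (S7), (S8) and (S10) give $d(e^2)/dt\le2\Gamma e+\Gamma'$. Define

$$
Y(t)=e(0)^2+\int_0^t(2\Gamma e+\Gamma')\,dt' .
$$

Then $Y\ge e^2$ and $Y\ge\Gamma't$, so $d\sqrt Y/dt\le\Gamma+\frac12\sqrt{\Gamma'/t}$. Integration yields

$$
e(t)\le e(0)+\Gamma t+\sqrt{\Gamma't}.\tag{S11}
$$

The inequality $|\sin z-z\cos z|\le z^3/3$ for $z\ge0$, together with $\langle|f|^6\rangle\le d^2$, gives $e(0)\le s^2d/3$.

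### C. From the error to the fidelity

We have the identity

$$
b-s\langle a\rangle f(x,t)=\chi+s\,[f(y,t)-f(x,t)]\,a+s\,f(x,t)\,(a-\langle a\rangle).
$$

The norm of the second term on the right is at most $s\rho\ell\sqrt d\,\|X\|\le s^2\Lambda\rho\ell\sqrt{d/g}$. That of the third is at most $s^2\Lambda\pi/\sqrt3$.

The squared distance from $b$ to the complex line spanned by $f(x,t)$ is $p(1-F)$. Hence

$$
p(1-F)\le s^2\left(\varepsilon+\Gamma t+\sqrt{\Gamma't}\right)^2 .
$$

The lower bound on $p$ in Eq. (S2) completes the proof of Theorem 1. ∎

For $g=1340$ and $\kappa=6.25$, substitution into Eq. (5) gives the following upper bounds. They increase with $t$, so they also cover all earlier times.

| $d$ | $\ell$ | $s^2$ | $\varepsilon$ | $\Gamma$ | $\Gamma'$ | $t$ | $1-F$ |
|---|---|---|---|---|---|---|---|
| 3 | 1 | 0.002 | 0.087 | 0.073 | 0.0026 | 2.05 (7 s) | 0.097 |
| 5 | 2 | 0.001 | 0.125 | 0.095 | 0.019 | 0.731 (2.5 s) | 0.098 |

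## III. Dynamics on the time scale $1/p$

To treat Theorems 2 and 3 together, we add to the $\uparrow$ equation the potential

$$
U=s^2\sum_{r\ne0}w_r(\theta)\,e^{ir(x-\Omega t)},\qquad w_{-r}=w_r^*,\qquad \theta=s^2t .
$$

The sum is finite, the functions $w_r$ are smooth and fixed, and $2\Omega$ is an integer.

**Proposition.** *Fix $\mathcal L$, $\kappa\ge0$, $\Omega$, the $w_r$ and $\Theta>0$. Let $C_k(\theta)$ solve*

$$
i\frac{dC_k}{d\theta}=\sum_{l\ne k}(\kappa-kl)|C_l|^2\,C_k+w_{2k-2\Omega}\,C_{2\Omega-k},\qquad C_k(0)=c_k,\tag{S12}
$$

*where $w_0=0$ and $c_k=0$ outside $\mathcal L$. As $s\to0$ with $s^2g\to\infty$,*

$$
\min_\gamma\Big\|\,b/s-e^{i\gamma}\sum_kC_k(\theta)e^{ikx-ik^2t/2}\Big\|\to0,
$$

*uniformly in $\theta\in[0,\Theta]$ and in the normalized coefficients $c_k$.*

Equation (S12) conserves $|C_k|^2+|C_{2\Omega-k}|^2$ for each $k$. Only finitely many amplitudes are therefore nonzero, and the solution is unique and global.

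To prove the Proposition, it suffices to show that every sequence of parameters $(s,g,c)$ has a subsequence along which the claim holds. We may thus assume that $c$ converges. All estimates below are uniform for $\theta\le\Theta$.

### A. A priori bounds

The fraction $p$ is still conserved, and

$$
\frac{d}{dt}\left[E+2\langle U|b|^2\rangle\right]=2\langle U_t|b|^2\rangle=O(s^4).
$$

Thus $E=O(s^2)$ up to $t=\Theta/s^2$. The arguments of Sec. I then give

$$
\|\psi'\|,\ \|b\|_\infty,\ \|a-\langle a\rangle\|_\infty=O(s),\qquad
\|n-1\|,\ \|X\|_\infty=O(s/\sqrt g)=o(s^2).\tag{S13}
$$

The last equality uses $s^2g\to\infty$. Since $\|a\|^2=1-p$, both $|a|$ and $n$ tend to 1 uniformly, and $y$ is a smooth coordinate on the ring.

Define

$$
\sigma=a^*b/n,\qquad q=|b|^2/n,\qquad \zeta=1-2q .
$$

These obey $q(1-q)=|\sigma|^2$. By Eq. (S13), $\|\sigma\|_\infty$ and $\|\sigma_y\|$ are $O(s)$. We expand

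$$
\sigma=s\sum_ku_k(\theta)\,e^{iky-ik^2t/2},\qquad \sum_k(1+k^2)|u_k|^2=O(1).\tag{S14}
$$

Now $b=n\sigma a/|a|^2$ and $\|y-x\|_\infty\to0$. Together with the derivative bound in Eq. (S14), this gives

$$
\Big\|\,b/s-\langle a\rangle\sum_ku_ke^{ikx-ik^2t/2}\Big\|\to0 .\tag{S15}
$$

In particular, $\sum_k|u_k|^2\to1$.

We also need the momentum. For periodic functions,

$$
|\mathrm{Im}\langle h_1^*h_1'\rangle-\mathrm{Im}\langle h_2^*h_2'\rangle|\le\|h_1-h_2\|\,(\|h_1'\|+\|h_2'\|).
$$

Applied to Eq. (S15), this shows $\mathrm{Im}\langle b^*b'\rangle=s^2\sum_kk|u_k|^2+o(s^2)$. The phase $\vartheta_a$ of $a$ has no winding, because $a$ stays close to $\langle a\rangle$. Hence $\mathrm{Im}\langle a^*a'\rangle=\langle(|a|^2-1)\vartheta_a'\rangle=O(s^3)$, and

$$
P/s^2=\sum_kk|u_k|^2+o(1).\tag{S16}
$$

### B. Equation for the spin coherence

The equations of motion give

$$
(a^*b)_t=\tfrac i2\left(a^*b'-b\,a^{*\prime}\right)'-i(\kappa|b|^2+U)\,a^*b .
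$$

Direct expansion verifies the identity

$$
a^*b'-b\,a^{*\prime}=2ij\sigma+n(\zeta\sigma'-\sigma\zeta') .
$$

We substitute it and use $n_t=-j'$, $y'=n$ and $y_t=P-j$. With the time derivative now taken at fixed $y$, the result is the exact equation

$$
\sigma_t=\tfrac i2\,\partial_y(n^2J)-P\sigma_y-i(\kappa nq+U)\sigma,\qquad
J=\zeta\sigma_y-\sigma\zeta_y .\tag{S17}
$$

Since $q=|\sigma|^2+O(s^4)$ and $q_y=(|\sigma|^2)_y/(1-2q)$,

$$
J=\sigma_y+2\sigma^2\sigma_y^*+O(s^4)|\sigma_y| .
$$

By Eq. (S13), $(n^2-1)J$ has integrated modulus $o(s^3)$. Replacing $U(x,t)$ by $U(y,t)$, and $nq$ by $|\sigma|^2$, also costs $o(s^3)$. For each fixed $k$ we therefore obtain

$$
\begin{aligned}
i\frac{du_k}{d\theta}={}&\sum_{k_1+k_2-k_3=k}(\kappa-kk_3)\,u_{k_1}u_{k_2}u_{k_3}^*\,e^{i(k-k_1)(k-k_2)\theta/s^2}+\frac{kP}{s^2}\,u_k\\
&+\sum_lw_{k-l}\,u_l\,e^{i(k-l)(k+l-2\Omega)\theta/2s^2}+o(1).
\end{aligned}\tag{S18}
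$$

### C. Passage to the limit

We use resonant averaging. The resonances of a cubic term on a circle are well known [16].

Equation (S14) and the Cauchy–Schwarz inequality give $\sum_k|u_k|=O(1)$ and $\sum_{|k|>K}|u_k|=O(K^{-1/2})$. For fixed $k$, the cubic sum in Eq. (S18) is therefore bounded. Its terms with $|k_1|>K$ or $|k_2|>K$ total $O(K^{-1/2})$.

Each $u_k$ is thus Lipschitz in $\theta$, uniformly in $s$. By the Arzelà–Ascoli theorem and a diagonal argument, there is a subsequence along which every $u_k$ converges uniformly. Equation (S14) makes the tails of $\sum|u_k|^2$ and $\sum k|u_k|^2$ uniformly small, so these sums converge too. Equation (3) shows that the limit has initial values $c_k$.

Integrate Eq. (S18) over $\theta$ and keep $|k_1|,|k_2|\le K$. Finitely many terms remain, and the oscillating ones vanish as $s\to0$ by the Riemann–Lebesgue lemma. Then let $K\to\infty$.

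The surviving cubic terms have $k_1=k$ or $k_2=k$. The surviving lattice term has $l=2\Omega-k$. With Eq. (S16), the limit obeys

$$
i\frac{du_k}{d\theta}=\Big[2\sum_l(\kappa-kl)|u_l|^2-(\kappa-k^2)|u_k|^2+k\sum_ll|u_l|^2\Big]u_k+w_{2k-2\Omega}\,u_{2\Omega-k}.
$$

Because $\sum_l|u_l|^2=1$, the bracket equals $\kappa+\sum_{l\ne k}(\kappa-kl)|u_l|^2$. Hence $e^{i\kappa\theta}u_k$ is the unique solution $C_k$ of Eq. (S12). Equation (S15) now proves the Proposition. ∎

Without the lattice, each $|C_k|$ is constant, so $C_L=c_Le^{-i\nu_L\theta}$. This proves Theorem 2. ∎

For the sharpness statement, note that three distinct integers cannot have all their pairwise products equal. If $d\ge3$, we can choose a pair with $L_1L_2\ne\kappa$ and an amplitude $\alpha\ne1$ close to 1. Equation (8) then brings $F$ close to zero at a finite $\theta$.

## IV. Construction of the echo

Let $M$ be the smallest power of two larger than $d$, so that $M\le2d$. Assign to each $L\in\mathcal L$ a different nonconstant row $h_L$ of the Sylvester–Hadamard matrix of order $M$. The entries are $\pm1$ and satisfy

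$$
h_L(1)=1,\qquad \sum_{J=1}^Mh_L(J)=0,\qquad \sum_{J=1}^Mh_L(J)h_{L'}(J)=0\quad(L\ne L').\tag{S19}
$$

Divide $[0,\Theta]$ into $M$ equal intervals. During interval $J$, the amplitude $c_L$ is to occupy the winding number

$$
k_L(J)=\Omega+h_L(J)\,(L-\Omega).
$$

The hypothesis $L+L'\ne2\Omega$ makes the pairs $\{L,2\Omega-L\}$ disjoint. Different amplitudes therefore never share a winding number, and each pair is driven by its own lattice harmonic.

Set $h_L(M+1)=1$. Whenever $h_L(J+1)\ne h_L(J)$ and $L\ne\Omega$, switch on a real, smooth $w_{2|L-\Omega|}(\theta)$ during the last $\delta$ of interval $J$. Give it the area $\pi/2$ for an outward reflection and $-\pi/2$ for a return. Harmonics that are switched on together form one pulse, so there are at most $M$ pulses.

The lattice term of Eq. (S12) alone exchanges the two amplitudes of a pair exactly. It does so with the factor $-i$ on the way out and $+i$ on the way back, and these factors cancel.

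The cubic term is bounded and Lipschitz on the finite-dimensional unit sphere on which the solution moves. It therefore changes the action of each pulse by only $O(\delta)$, uniformly in the state. Between pulses it changes only the phases. After the last pulse,

$$
C_L(\Theta)=c_Le^{-i\Phi_L}+O(\delta),\qquad
\Phi_L=\frac{\Theta}{M}\sum_{J=1}^M\sum_{L'\ne L}\left[\kappa-k_L(J)\,k_{L'}(J)\right]|c_{L'}|^2 .
$$

Equation (S19) gives $M^{-1}\sum_Jk_L(J)k_{L'}(J)=\Omega^2$ for every $L\ne L'$. Consequently

$$
\Phi_L=\Theta\,(\kappa-\Omega^2)\,(1-|c_L|^2),\tag{S20}
$$

which vanishes for every state when $\kappa=\Omega^2$.

Choose $\delta$ so small that the infidelity of $C(\Theta)$ with respect to $c$ is at most $\eta$ for all $c$. The Proposition, applied to this fixed pulse sequence, proves Theorem 3. ∎

---

## References

[1] K. T. Kapale and J. P. Dowling, Phys. Rev. Lett. **95**, 173601 (2005).

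[2] S. Thanvanthri, K. T. Kapale, and J. P. Dowling, J. Mod. Opt. **59**, 1180 (2012).

[3] G. Pelegrí, J. Mompart, and V. Ahufinger, New J. Phys. **20**, 103001 (2018).

[4] M. F. Andersen *et al.*, Phys. Rev. Lett. **97**, 170406 (2006).

[5] K. C. Wright, L. S. Leslie, A. Hansen, and N. P. Bigelow, Phys. Rev. Lett. **102**, 030405 (2009).

[6] L. Kong *et al.*, *Macroscopic superposition of vortex states in a matter wave*, arXiv:2411.01189.

[7] R. Testa and D. Cassettari, *Generating persistent-current superpositions in Bose-Einstein condensates using dynamic optical potentials*, arXiv:2601.21144.

[8] Z. Dutton and J. Ruostekoski, Phys. Rev. Lett. **93**, 193602 (2004).

[9] G. E. Marti *et al.*, Phys. Rev. Lett. **113**, 155302 (2014).

[10] B. Bakkali-Hassani *et al.*, Phys. Rev. Lett. **127**, 023603 (2021).

[11] A. Lamacraft, Phys. Rev. A **77**, 063622 (2008).

[12] T. Congy, A. M. Kamchatnov, and N. Pavloff, SciPost Phys. **1**, 006 (2016); G. Brochier *et al.*, arXiv:2603.09357.

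[13] E. G. M. van Kempen *et al.*, Phys. Rev. Lett. **88**, 093201 (2002). The ratio quoted is $(a_0-a_2)/3a_2$, with $a_0=101.8$ and $a_2=100.4$ Bohr radii.

[14] F. J. Dyson, Phys. Rev. **102**, 1217 (1956).

[15] J. A. Jones and E. Knill, J. Magn. Reson. **141**, 322 (1999); D. W. Leung, I. L. Chuang, F. Yamaguchi, and Y. Yamamoto, Phys. Rev. A **61**, 042310 (2000).

[16] S. Kuksin and J. Pöschel, Ann. Math. **143**, 149 (1996).
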